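\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\Adv{{\rm Adv}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{preuve}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A dual criterion for Boolean masking against leakage from all shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual distance of a masking code tells how many shares can be probed without harm. We determine when the masking resists an adversary who observes an arbitrary noisy function of {\bf every} share. The main result is a reduction from nonlinear to linear leakage. If a binary linear masking with $n$ shares has dual distance proportional to $n$, then any leakage of bounded size per share reveals at most $\eps n$ more information than a bounded number of parities per share can reveal. That number depends neither on $n$ nor on the size of the shares, and the rate of the code is arbitrary. It follows that a family of codes is exponentially secure at every positive noise level if and only if its dual distance is linear and the subspace subcodes of its dual have subexponential size. The dual distance then gives the exact exponent of the $\chi^2$-leakage. We also show that every binary code with linear dual distance, in particular every long CIS code with that property, resists any prescribed noise level once its bits are assigned at random to shares of large enough constant size. The reduction and the criterion hold for $\Z_4$-codes as well.
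\end{abstract}

{\bf Keywords:} masking, dual distance, CIS codes, subspace subcodes, local leakage, Gowers norms, $\Z_4$-codes

\section{Introduction}

Masking protects a sensitive variable from side channel attacks by storing it as a random element of a coset of a code. In the leakage squeezing method studied by Carlet, Gaborit, Kim and Sol\'e \cite{CGKS}, the variable $z$ is stored as $(z+m,F(m))$, where $m$ is a uniform mask and $F$ is a permutation. The code is the graph of $F$. It has two complementary information sets, whence the name {\bf CIS code}. It is shown in \cite{CGKS} that the order of protection is governed by the dual distance $d^\perp$ of this code, and that $d^\perp$ can be proportional to the length.

The dual distance guarantees that $d^\perp-1$ shares reveal nothing. A device, however, leaks something about all of its shares, through functions that the designer does not choose \cite{PR,BDIR}. When the noise is strong, such a leakage can be simulated by probing fewer than $d^\perp$ shares \cite{DDF}. When the noise is weak, a large dual distance is not enough (Example \ref{inter}). The question is then which property of the code makes the masking secure.

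One obstruction is linear. Let the code $C$ have $n$ shares of $b$ bits each, and let the adversary learn $\ell$ parities of each share. The parities of share $i$ span a space $V_i$, and each word of $C^\perp\cap(V_1\times\cdots\times V_n)$ gives away a parity of the secret. This is the mechanism of the repair schemes of Guruswami and Wootters \cite{GW}. Denote by $\Lambda_\ell(C)$ the largest size of such a {\bf subspace subcode} of $C^\perp$.

We prove that, on the exponential scale, there is no other obstruction. Assume that $d^\perp>\alpha n$. In the first two statements below, $\ell$ depends on $\alpha$, on $\eps$, and on $M$ or $K$, but not on $n$, $b$ or $C$.
\begin{itemize}
\item Any leakage with $M$ possible values per share reveals at most $\ln\Lambda_\ell(C)+\eps n$ nats about the secret. Parities can reveal exactly $\ln \Lambda_\ell(C)$ (Theorem \ref{info}).
\item If the likelihood ratios of the leakage of each share lie between $1/K$ and $K$, then the $\chi^2$-divergence of the leakage from a law independent of the secret is at most
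$$(1-1/K)^{2d^\perp}\,e^{\eps n}\,\Lambda_\ell(C).$$
The first factor is attained by one noisy parity per share (Theorem \ref{noisy}).
\item A family of codes is exponentially secure for every $K$ if and only if $d^\perp$ is linear in $n$ and $\ln\Lambda_\ell=o(n)$ for every $\ell$ (Theorem \ref{crit}).
\item The bound on $\Lambda_\ell$ costs no redundancy. Every binary code with linear dual distance has bounded $\Lambda_\ell$ after a random assignment of its bits to large enough shares (Theorem \ref{wire}).
\end{itemize}
The first three statements come from one inequality on the number of codewords in a product of dense sets (Theorem \ref{main}).

The closest earlier work concerns noiseless leakage in secret sharing, mostly over large prime fields, and begins with Benhamouda, Degwekar, Ishai and Rabin \cite{BDIR}. The Fourier method used there applies the Cauchy-Schwarz inequality to two disjoint information sets of the dual code, and so stops at rate one-half; see \cite{MPSW,RV}. Above that rate, Nguyen \cite{N26} and Sun and Wootters \cite{SW} deduce resilience from list recovery of the dual. Lemma \ref{fourier} below is in the spirit of their arguments. Lower rates have been reached for particular families: random linear codes in \cite{DLM}, and Shamir's scheme in \cite{N26} and then, at every positive rate, in \cite{Sh}. To our knowledge, neither a reduction to parities nor a necessary and sufficient condition was known for arbitrary codes.

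Gowers norms were brought to this subject by Nguyen \cite{N24}. We use them, through the inverse theorem of \cite{TZ,JST}, to replace arbitrary sets by level sets of polynomials. The step that removes the polynomials is a doubling argument, of a kind familiar from Brascamp-Lieb inequalities \cite{L}. We intersect the sets with suitable translates $J$ times. An excess of codewords that is not explained by parities is then raised to the power $2^J$, whereas the number of equations defining the sets grows only polynomially in $J$. For large $J$ this contradicts a bound of Chevalley-Warning type.

Section II fixes the notation. Section III proves the inequality. Section IV derives the bounds on the leakage and the criterion. Section V constructs long secure codes, and Section VI lists what remains open.

\section{Notation and definitions}

\subsection{Additive codes and dual distance}
Throughout, $q$ is a fixed power of a prime $p$, and $G$ is a finite abelian group with $qG=0$. The main cases are $G=\F_2^b$ and $G=\Z_4^b$. A {\bf code} is a proper subgroup $C$ of $G^n$. Its coordinates are called {\bf shares}. The symbol $\E$ denotes a uniform average, and $\mu(S)=|S|/|G|$ is the density of $S\subseteq G$. We write $H(x)=-x\ln x-(1-x)\ln(1-x)$. For $\eta\le1/2$, a set of size $n$ has at most $e^{H(\eta)n}$ subsets of size $\le\eta n$.

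Let $\widehat G$ be the group of characters of $G$. The dual of $C$ is
$$C^\perp=\Big\{\chi\in\widehat G^{\,n}\ \Big|\ \prod_i\chi_i(c_i)=1\mbox{ for all }c\in C\Big\}.$$
The {\bf dual distance} $d^\perp$ is the least number of nontrivial coordinates of a nontrivial $\chi\in C^\perp$. The projection of $C$ on any set of fewer than $d^\perp$ shares is onto. With $\widehat f(\chi)=\E_x f(x)\overline{\chi(x)}$, the Poisson formula reads
\begin{equation}\label{poisson}
\E_{c\in C}\prod_i f_i(c_i)=\sum_{\chi\in C^\perp}\prod_i\widehat{f_i}(\chi_i).
\end{equation}

\subsection{Boxes and subspace subcodes}
A {\bf box} is a product $S=S_1\times\cdots\times S_n$ of nonempty subsets of $G$. Its {\bf excess} is
$$r(S)=\frac{|C\cap S|}{|C|\prod_i\mu(S_i)},$$
the ratio of its number of codewords to the expected number. Define
$$\Lambda_\ell(C)=\max|C^\perp\cap(V_1\times\cdots\times V_n)|,$$
where each $V_i$ is a subgroup of $\widehat G$ generated by at most $\ell$ characters. If $V_i^\perp\subseteq G$ is the annihilator of $V_i$, then (\ref{poisson}) gives
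\begin{equation}\label{linear}
r(V_1^\perp\times\cdots\times V_n^\perp)=|C^\perp\cap(V_1\times\cdots\times V_n)|.
\end{equation}

\subsection{Polynomials and Gowers norms}
For $P:G\to\R/\Z$ put $\Delta_hP(x)=P(x+h)-P(x)$. The map $P$ is a {\bf polynomial} of degree $\le k$ if every product of $k+1$ such operators kills it. Given $h_1,\dots,h_j\in G$ and $I\subseteq\{1,\dots,j\}$, write $\Delta_I=\prod_{u\in I}\Delta_{h_u}$. For $\omega\in\{0,1\}^j$ write $\omega\cdot h=\sum_u\omega_uh_u$. Then
\begin{equation}\label{taylor}
P(x+\omega\cdot h)=\sum_{|I|\le k}\Delta_IP(x)\prod_{u\in I}\omega_u .
\end{equation}
For $k,t\ge1$, a {\bf $(k,t)$-cell} is a nonempty common level set of at most $t$ polynomials of degree $\le k$. In particular $G$ is a cell.

The Gowers norm of order $s\ge2$ of $f:G\to\R$ is given by
$$\|f\|_{U^s}^{2^s}=\E_{x,h_1,\dots,h_s}\prod_{\omega\in\{0,1\}^s}f(x+\omega\cdot h).$$
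The one deep result that we need is the inverse theorem. It is due to Tao and Ziegler \cite{TZ} when $q$ is prime, and to Jamneshan, Shalom and Tao \cite{JST} in general.

\begin{thm}[\cite{TZ,JST}]\label{inverse}
Let $s\ge2$ and $\tau>0$. There are $k=k(q,s)$ and $\beta=\beta(q,s,\tau)>0$ with the following property. If $qG=0$ and $f:G\to[-1,1]$ satisfies $\|f\|_{U^s}>\tau$, then $|\E_xf(x)e^{-2\pi iP(x)}|>\beta$ for some polynomial $P$ of degree $\le k$.
\end{thm}

\section{Codewords in dense boxes}

The following theorem says that no dense box has a much larger excess than the linear boxes (\ref{linear}).

\begin{thm}\label{main}
Let $0<\alpha<1$, $\eps>0$ and $K\ge1$. There are integers $\ell$ and $n_0$, depending only on $q,\alpha,\eps,K$, such that the following holds. If $n\ge n_0$, if $C\subseteq G^n$ has $d^\perp>\alpha n$, and if $F_1,\dots,F_n:G\to[0,K]$ have mean $1$, then
$$\E_{c\in C}\prod_{i=1}^nF_i(c_i)\le e^{\eps n}\Lambda_\ell(C).$$
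In particular $r(S)\le e^{\eps n}\Lambda_\ell(C)$ for every box whose sides have density $\ge1/K$.
\end{thm}

In this section $C$ always has $d^\perp>\alpha n$. The integers $\ell$, and the meaning of ``$n$ large'', depend only on $q$, on $\alpha$ and on the constants named in each statement. They never depend on $G$ or $C$. Twice we shall attach to a pair $(\eps,K)$ two numbers $\eta,\tau\in(0,1)$, chosen in this order, such that
\begin{equation}\label{eta}
\eta\le\alpha/4,\qquad H(\eta)+\eta\ln K\le\eps/2,\qquad 2K\tau^\eta\le1.
\end{equation}
Note that $\lceil\eta n\rceil\le\alpha n/2$ for $n\ge4/\alpha$.

\subsection{The doubling step}

\begin{lem}\label{fourier}
Let $\eps>0$ and $K\ge1$. There is $\ell$ such that, for $n$ large and all functions $w_i:\widehat G\to[0,1]$ with $\sum_\chi w_i(\chi)\le K$,
$$\sum_{\chi\in C^\perp}\prod_iw_i(\chi_i)\le e^{\eps n}\Lambda_\ell(C).$$
\end{lem}

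\begin{preuve}
Take $\eta,\tau$ as in (\ref{eta}), and $\ell=\lceil K/\tau\rceil$. The set $L_i$ where $w_i\ge\tau$ has at most $\ell$ elements. Let $V_i$ be the group that it generates. We split the sum according to the set $B=\{i\mid\chi_i\notin L_i\}$.

Suppose $|B|\le\eta n$. Two words with this set $B$ which agree on $B$ differ by an element of $C^\perp\cap\prod V_i$. So at most $\Lambda_\ell(C)$ of them take given values on $B$. Summing over these values, we see that $B$ contributes at most $K^{|B|}\Lambda_\ell(C)$. All such sets $B$ contribute at most $e^{\eps n/2}\Lambda_\ell(C)$.

Suppose $|B|>\eta n$, and choose $B'\subseteq B$ of size $\lceil\eta n\rceil<d^\perp$. A word of $C^\perp$ is determined by its coordinates outside $B'$. So $B$ contributes at most $\tau^{\eta n}K^n$, and all such sets contribute at most $(2K\tau^\eta)^n\le1$. The result follows since $\Lambda_\ell(C)\ge1$.
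\end{preuve}

\begin{lem}[Doubling]\label{double}
Let $\eps,K,\ell$ be as in Lemma \ref{fourier}, let $n$ be large, and put $R=e^{\eps n}\Lambda_\ell(C)$. If $S$ is a box with $r(S)>0$ whose sides have density $\ge1/K$, then there is $h\in C$ such that $S\cap(S-h)$ is nonempty and
$$\frac{r(S\cap(S-h))}{R}\ge\Big(\frac{r(S)}{R}\Big)^2.$$
\end{lem}

\begin{preuve}
Let $r^*$ be the largest excess of a nonempty box $S\cap(S-h)$ with $h\in C$. Counting the pairs of codewords in $S$ by their difference gives
$$\Big(\frac{|C\cap S|}{|C|}\Big)^2=\E_{h\in C}\frac{|C\cap S\cap(S-h)|}{|C|}\le r^*\,\E_{h\in C}\prod_i\mu\big(S_i\cap(S_i-h_i)\big).$$
The function $x\mapsto\mu(S_i\cap(S_i-x))$ has Fourier transform $|\widehat{1_{S_i}}|^2$. Put $w_i=|\widehat{1_{S_i}}|^2/\mu(S_i)^2$. Then $0\le w_i\le1$, and $\sum_\chi w_i(\chi)=1/\mu(S_i)\le K$ by Parseval's identity. Divide the last display by $\prod\mu(S_i)^2$, and apply (\ref{poisson}) and Lemma \ref{fourier}. We obtain $r(S)^2\le r^*R$.
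\end{preuve}

\subsection{Boxes defined by polynomials}

A cell cannot be very small. The proof is the Chevalley-Warning argument with Boolean variables; compare \cite{Br}.

\begin{lem}\label{warning}
Every $(k,t)$-cell has density at least $2^{-kq^kt}$.
\end{lem}

\begin{preuve}
Put $Q=q^k$ and $D=kQt$. For $\Delta=\Delta_h$ we have $(1+\Delta)^q=1$, because $qh=0$. Hence $q\Delta=\Delta^2u(\Delta)$ for some $u\in\Z[X]$, and so $Q\Delta=\Delta^{k+1}u(\Delta)^k$. The differences of a polynomial of degree $\le k$ therefore lie in $\frac1Q\Z/\Z$.

Let $x_0$ belong to the cell $T$ defined by $P_1,\dots,P_t$, and let $h_1,\dots,h_D\in G$. By (\ref{taylor}), for $\omega\in\{0,1\}^D$,
$$P_j(x_0+\omega\cdot h)-P_j(x_0)=A_j(\omega)/Q\pmod 1,$$
where $A_j$ is an ordinary polynomial of degree $\le k$, with nonnegative integer coefficients and no constant term. Consider
$$\Phi(\omega)=\prod_{j=1}^t\binom{A_j(\omega)+Q-1}{Q-1}.$$
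By Lucas' theorem, the integer $\Phi(\omega)$ is prime to $p$ exactly when $Q$ divides every $A_j(\omega)$, that is, when $x_0+\omega\cdot h\in T$. As a polynomial with rational coefficients, $\Phi$ has degree at most $kt(Q-1)<D$. Hence $\sum_\omega(-1)^{\omega_1+\cdots+\omega_D}\Phi(\omega)=0$. Since $\Phi(0)=1$, there is $\omega\ne0$ with $x_0+\omega\cdot h\in T$.

Now choose $h_1,\dots,h_D$ independently and uniformly. For each $\omega\neq0$ the point $x_0+\omega\cdot h$ is uniform in $G$. The union bound gives $1\le(2^D-1)\mu(T)$.
\end{preuve}

\begin{prop}\label{cells}
Let $k,t\ge1$ and $\eps>0$. There is $\ell$ such that, for $n$ large, every box $S$ whose sides are $(k,t)$-cells satisfies $r(S)\le e^{\eps n}\Lambda_\ell(C)$.
\end{prop}

\begin{preuve}
Let $T$ be a $(k,t)$-cell and let $h_1,\dots,h_j\in G$. By (\ref{taylor}), the set
\begin{equation}\label{cube}
\{x\in G\mid x+\omega\cdot h\in T\mbox{ for all }\omega\in\{0,1\}^j\}
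\end{equation}
is defined by the equations of $T$ together with the equations $\Delta_IP(x)=0$, where $P$ is one of the polynomials defining $T$ and $1\le|I|\le k$. These are at most $t(j+1)^k$ equations of degree $\le k$. By Lemma \ref{warning}, the set (\ref{cube}) is empty or has density at least $2^{-D_j}$, where
$$D_j=kq^kt(j+1)^k.$$
Choose $J$ such that $2^{-J}D_J\ln2\le\eps/2$. Let $\ell$ be given by Lemma \ref{fourier} for the pair $(\eps/2,\,2^{D_J})$, and put $R=e^{\eps n/2}\Lambda_\ell(C)$.

We may assume $r(S)>0$. Starting from $S^{(0)}=S$, apply Lemma \ref{double} $J$ times, to obtain boxes
$$S^{(j)}=S^{(j-1)}\cap(S^{(j-1)}-h^{(j)}),\qquad h^{(j)}\in C,$$
of positive excess. Each application is legitimate, because the sides of $S^{(j)}$ are nonempty sets of the form (\ref{cube}), and so have density at least $2^{-D_J}$. For the same reason $r(S^{(J)})\le2^{D_Jn}$. As $R\ge1$,
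$$\Big(\frac{r(S)}{R}\Big)^{2^J}\le\frac{r(S^{(J)})}{R}\le2^{D_Jn}.$$
By the choice of $J$, this gives $r(S)\le Re^{\eps n/2}$.
\end{preuve}

\subsection{Arbitrary boxes}

The next two lemmas are forms of standard tools, the generalized von Neumann inequality and the energy increment argument; see \cite{Tao}. Put $s=\lceil4/\alpha\rceil$.

\begin{lem}\label{neumann}
Let $n\ge4/\alpha$ and $f_1,\dots,f_n:G\to[-1,1]$. For every set $B$ of at most $\alpha n/2$ shares,
$$\Big|\E_{c\in C}\prod_if_i(c_i)\Big|\le\prod_{i\in B}\|f_i\|_{U^s}.$$
\end{lem}

\begin{preuve}
Split the complement of $B$ into sets $A_1,\dots,A_s$ of size at most $\lceil n/s\rceil\le\alpha n/2$. Let $C_j$ be the group of codewords that vanish on $A_j$. Since $|A_j\cup B|<d^\perp$, it projects onto $G^B$. Write $f_A(c)=\prod_{i\in A}f_i(c_i)$.

The average does not change if $c$ is replaced by $c+h_1+\cdots+h_s$, with independent uniform $h_j\in C_j$. Fix $c$. The factor $f_{A_j}$ is bounded by $1$ and does not depend on $h_j$. One application of the Cauchy-Schwarz inequality for each $j$ removes these factors. It bounds the $2^s$-th power of the average over $h_1,\dots,h_s$ by
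$$\E\prod_{\omega\in\{0,1\}^s}f_B(c+h_1^{\omega_1}+\cdots+h_s^{\omega_s}),$$
where $h_j^0,h_j^1\in C_j$ are independent and uniform. Their projections on $B$ are independent and uniform in $G^B$. So this quantity is the $2^s$-th power of the $U^s$ norm of $f_B$ on $G^B$, and that norm is $\prod_{i\in B}\|f_i\|_{U^s}$.
\end{preuve}

\begin{lem}\label{energy}
Let $\tau>0$. There are $k,t$, depending only on $q,s,\tau$, such that every $f:G\to[0,1]$ admits a partition of $G$ into $(k,t)$-cells with $\|f-f'\|_{U^s}\le\tau$, where $f'$ is obtained by averaging $f$ on each cell.
\end{lem}

\begin{preuve}
Start with the trivial partition. As long as $\|f-f'\|_{U^s}>\tau$, refine it by the level sets of the polynomial that Theorem \ref{inverse} attaches to $f-f'$. The new average $f''$ satisfies $\E(f''-f')^2>\beta^2$, so $\E f''^2>\E f'^2+\beta^2$. These mean squares lie in $[0,1]$, and the process stops after at most $\beta^{-2}$ steps.
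\end{preuve}

\begin{preuve}[Proof of Theorem \ref{main}]
Take $\eta,\tau$ as in (\ref{eta}), then $k,t$ as in Lemma \ref{energy}, then $\ell$ as in Proposition \ref{cells} for $k$, $t$ and $\eps/4$. Lemma \ref{energy}, applied to $F_i/K$, gives
$$F_i=F_i'+Ku_i,\qquad|u_i|\le1,\qquad\|u_i\|_{U^s}\le\tau,$$
where $F'_i:G\to[0,K]$ has mean $1$ and is constant on each cell of a partition into $(k,t)$-cells. The average to be bounded is the sum, over all sets $B$ of shares, of
$$T_B=K^{|B|}\,\E_{c\in C}\prod_{i\in B}u_i(c_i)\prod_{i\notin B}F_i'(c_i).$$

If $|B|>\eta n$, apply Lemma \ref{neumann} to the functions $u_i$ and $F'_i/K$, with a subset of $B$ of size $\lceil\eta n\rceil$. This gives $|T_B|\le K^n\tau^{\eta n}$. These terms add up to at most $1$.

If $|B|\le\eta n$, bound each $|u_i|$ by $1=1_G/\mu(G)$. Each $F_i'$ is a convex combination of functions $1_T/\mu(T)$, where $T$ is a $(k,t)$-cell. Hence $K^{-|B|}|T_B|$ is at most a convex combination of excesses of boxes whose sides are cells. By Proposition \ref{cells}, $|T_B|\le K^{\eta n}e^{\eps n/4}\Lambda_\ell(C)$.

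The total is at most $1+e^{3\eps n/4}\Lambda_\ell(C)$, which is at most $e^{\eps n}\Lambda_\ell(C)$ for $n$ large.
\end{preuve}

\section{Security of masking}

The masking attached to $C$ takes a secret $z=a+C$ in $G^n/C$ and stores $X=a+c$, with $c$ uniform in $C$. Leakage squeezing with a linear $F$ is the case where $C$ is the graph of $F$.

A {\bf leakage} is a list of channels $W_1,\dots,W_n$ from $G$ to finite sets. The adversary sees $Y=(Y_1,\dots,Y_n)$ where, given $X$, the $Y_i$ are independent with laws $W_i(\cdot|X_i)$. The channels may depend on $C$. Put $\overline W_i(y)=\E_xW_i(y|x)$, and discard the outputs for which this is zero. Let $\Pi_z$ be the law of $Y$ for the secret $z$. The average of $\Pi_z$ over all secrets is the product law $\Pi=\overline W_1\otimes\cdots\otimes\overline W_n$, and
\begin{equation}\label{law}
\Pi_z(y)=\E_{c\in C}\prod_iW_i(y_i|a_i+c_i).
\end{equation}

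\subsection{Leakage of bounded size}

Call {\bf linear} the leakage that reveals the class of $X_i$ modulo $V_i^\perp$, for subgroups $V_i$ of $\widehat G$. When $G=\F_2^b$ it reveals parities. Here $\Pi$ is uniform, and $\Pi_z$ is uniform on a coset of a subgroup of index $|C^\perp\cap\prod V_i|$. Thus, for a uniform secret $Z$, the largest mutual information $I(Z;Y)$ obtainable from $\ell$ characters per share is exactly $\ln\Lambda_\ell(C)$.

\begin{thm}\label{info}
Let $0<\alpha<1$, $\eps>0$ and $M\ge2$. There are $\ell$ and $n_0$, depending only on $q,\alpha,\eps,M$, such that for $n\ge n_0$ and $d^\perp>\alpha n$, every leakage with at most $M$ outputs per share satisfies
$$I(Z;Y)\le\ln\Lambda_\ell(C)+\eps n,$$
whatever the law of the secret $Z$.
\end{thm}

\begin{preuve}
Put $K=2M/\eps$. The function $x\mapsto W_i(y_i|a_i+x)+1/K$ is at most $K+1$ times its mean. By (\ref{law}) and Theorem \ref{main}, for a suitable $\ell$,
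$$\frac{\Pi_z(y)}{\Pi(y)}\le e^{\eps n/2}\Lambda_\ell(C)\prod_i\Big(1+\frac1{K\overline W_i(y_i)}\Big).$$
For $n$ large, $d^\perp\ge2$, so $Y_i$ has law $\overline W_i$ under $\Pi_z$. Since $\ln(1+x)\le x$, the logarithm of the $i$th factor has expectation at most $M/K=\eps/2$. Hence the relative entropy $D(\Pi_z\|\Pi)$ is at most $\ln\Lambda_\ell(C)+\eps n$ for every $z$. Finally $I(Z;Y)\le\max_zD(\Pi_z\|\Pi)$.
\end{preuve}

\subsection{Noisy leakage}

Without noise, the linear leakage along a single dual word already distinguishes two secrets. Some noise is therefore necessary for indistinguishability. For $K>1$, a leakage is {\bf $K$-noisy} if
$$1/K\le W_i(y|x)/\overline W_i(y)\le K\qquad\mbox{for all }i,x,y.$$
Large values of $K$ mean weak noise. For instance, a bounded signal plus Gaussian noise of any positive variance, read through a fixed finite quantizer, is $K$-noisy for some $K$. Let $\Adv_K(C)$ be the supremum of the total variation distance between $\Pi_z$ and $\Pi_{z'}$, over all secrets $z,z'$ and all $K$-noisy leakages. Write $\chi^2(\Pi_z\|\Pi)=\sum_y\Pi_z(y)^2/\Pi(y)-1$.

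\begin{thm}\label{noisy}
Let $0<\alpha<1$, $\eps>0$ and $K>1$, and put $\rho=1-1/K$. There are $\ell$ and $n_0$, depending only on $q,\alpha,\eps,K$, such that for $n\ge n_0$ and $d^\perp>\alpha n$, every $K$-noisy leakage and every secret satisfy
$$\chi^2(\Pi_z\|\Pi)\le\rho^{2d^\perp}e^{\eps n}\Lambda_\ell(C).$$
The same bound holds for $\Adv_K(C)^2$. If $q=2$, some $K$-noisy leakage has $\chi^2(\Pi_z\|\Pi)=\rho^{2d^\perp}$ for all $z$, and $\Adv_K(C)\ge\rho^{d^\perp}$.
\end{thm}

\begin{preuve}
Write $W_i(y|x)=\overline W_i(y)(1+\rho g_i(x,y))$. Then $-1\le g_i\le K$. The function $g_i$ has mean zero in $x$ for each $y$, and mean zero in $y$ under $\overline W_i$ for each $x$. So $W_i'=\overline W_i\,(1+g_i)$ is a channel with the same average $\overline W_i$. Let $\Pi'_z$ be the law of the leakage through the $W_i'$. For a set $A$ of shares put
$$g_A(y)=\E_{c\in C}\prod_{i\in A}g_i(a_i+c_i,y_i).$$
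By (\ref{law}),
$$\Pi_z/\Pi=\sum_A\rho^{|A|}g_A,\qquad\Pi'_z/\Pi=\sum_Ag_A.$$
The $g_A$ are orthogonal in $L^2(\Pi)$, since averaging over $y_i$ kills $g_A$ when $i\in A$. Also $g_\emptyset=1$, and $g_A=0$ when $0<|A|<d^\perp$, since the shares in $A$ are then independent and uniform. Therefore
$$\chi^2(\Pi_z\|\Pi)=\sum_{A\ne\emptyset}\rho^{2|A|}\|g_A\|^2\le\rho^{2d^\perp}\sum_y\frac{\Pi'_z(y)^2}{\Pi(y)}\le\rho^{2d^\perp}\max_y\frac{\Pi'_z(y)}{\Pi(y)}.$$
Theorem \ref{main}, with $K+1$ in place of $K$, bounds the maximum by $e^{\eps n}\Lambda_\ell(C)$. The total variation distance from $\Pi_z$ to $\Pi$ is at most half the square root of $\chi^2(\Pi_z\|\Pi)$, which gives the bound on $\Adv_K(C)$.

If $q=2$, take $\psi\in C^\perp$ of weight $d^\perp$. On its support let $W_i(y|x)=(1+\rho y\psi_i(x))/2$ with $y=\pm1$, and let the other shares leak nothing. This leakage is $K$-noisy, and $\Pi_z/\Pi=1+\rho^{d^\perp}\psi(a)\prod y_i$, the product being over the support. Both values $\psi(a)=\pm1$ occur, and the last two claims follow.
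\end{preuve}

\begin{rem}
The upper bounds in Theorems \ref{info} and \ref{noisy} use only that each $\Pi_z$ has the form (\ref{law}). They remain valid if the map $x\mapsto a_i+x$ is replaced by any bijection of the share. They therefore apply to the binary translates of the Gray image of a $\Z_4$-code, with $G=\Z_4^b$. This covers the type of nonlinear permutation constructed in \cite{CGKS}.
\end{rem}

\subsection{The criterion}

Consider codes $C_n\subseteq G_n^{\,n}$, where $n$ runs through an infinite set and $qG_n=0$. Call the family {\bf secure} if for every $K>1$ there is $\gamma>0$ such that $\Adv_K(C_n)\le e^{-\gamma n}$ for all large $n$.

\begin{thm}\label{crit}
The family $(C_n)$ is secure if and only if
\begin{itemize}
\item[(i)] $\liminf d^\perp(C_n)/n>0$, and
\item[(ii)] $\ln\Lambda_\ell(C_n)=o(n)$ for every fixed $\ell$.
\end{itemize}
If it is not secure, this is witnessed by linear leakages with symmetric noise.
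\end{thm}

\begin{preuve}
Sufficiency follows from Theorem \ref{noisy}, with $\eps<\alpha\ln(1/\rho)$. For necessity, take the linear leakage attached to subgroups $V_i$, and replace each output, independently with probability $\theta$, by a uniform one. The likelihood ratios lie between $\theta$ and $|V_i|$. Since $\Pi$ is an average of the $\Pi_z$, the distance from $\Pi_z$ to $\Pi$ is a lower bound on the advantage.

Let $\psi\in C_n^\perp$ have weight $d^\perp$, let $V_i$ be generated by $\psi_i$, and let $\theta=1/2$. The variable $\prod\psi_i(Y_i)$ has mean of modulus $2^{-d^\perp}$ under $\Pi_z$, and mean zero under $\Pi$. So $\Adv_q(C_n)\ge2^{-d^\perp-1}$, and (i) is necessary.

Suppose that $\Lambda_\ell(C_n)\ge e^{\lambda n}$ for some $\ell$, some $\lambda>0$ and infinitely many $n$. Take $V_i$ attaining the maximum, and $0<\theta\le1/4$ with $H(2\theta)+2\theta\ell\ln q\le\lambda/2$. The noiseless output lies in a set of $\Pi$-measure $1/\Lambda_\ell(C_n)$. The outputs within Hamming distance $2\theta n$ of this set have $\Pi$-measure at most $e^{-\lambda n/2}$. By Markov's inequality they have $\Pi_z$-measure at least $1/2$. So the advantage does not tend to zero for $K=\max(1/\theta,q^\ell)$.
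\end{preuve}

For a secure family with $q=2$, Theorem \ref{noisy} gives the exact exponent:
$$\Adv_K(C_n)=(1-1/K)^{(1+o(1))\,d^\perp(C_n)}.$$

\begin{ex}\label{inter}
Let $C_0$ be a binary CIS code of length $n$. Mask each of the $b$ bit slices of the shares by an independent word of $C_0$. The resulting code $C\subseteq(\F_2^b)^n$ has the same dual distance as $C_0$, but $\Lambda_1(C)\ge|C_0^\perp|=2^{n/2}$. So (i) does not imply (ii), however large the shares are.
\end{ex}

\section{Long secure codes}

\subsection{Random wiring}

Let $C$ be a binary linear code of length $N=bn$. A {\bf wiring} is a permutation $\pi$ of its bits. Cutting the permuted words into $n$ blocks of $b$ bits gives a code $C^\pi\subseteq(\F_2^b)^n$. The next result shows that the failure in Example \ref{inter} is due to the wiring alone.

\begin{thm}\label{wire}
Let $0<\delta<1$ and $\ell\ge1$. There is an integer $u$ with the following property. Let $b\ge u$, and let $C$ be any binary linear code of length $N=bn\ge2/\delta$ whose dual has minimum distance $>\delta N$. Then $C^\pi$ has $d^\perp>\delta n$ for every wiring, and
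$$\Lambda_\ell(C^\pi)<2^u$$
for all but a fraction $(N+1)^{2^{u+1}}2^{-N}$ of the wirings.
\end{thm}

\begin{preuve}
A word of weight $>\delta N$ meets more than $\delta n$ blocks, which proves the first claim. In this proof entropies are in bits. Put $h_0=(4\ell+2)/\delta$ and $u=\lfloor2^{h_0/\delta}\rfloor+1$.

Call a binary $u\times N$ matrix {\bf flat} if each of its $n$ blocks of size $u\times b$ has rank $\le\ell$. Such a block is the product of a $u\times\ell$ and an $\ell\times b$ matrix. So there are at most $2^{\ell(u+b)n}\le2^{2\ell N}$ flat matrices. Let $\mathcal A$ be the set of $u\times N$ matrices whose rows are independent words of $C^\perp$. If $\Lambda_\ell(C^\pi)\ge2^u$, then $\pi$ maps some member of $\mathcal A$ to a flat matrix.

The type of a matrix is the empirical distribution $\nu$ of its columns in $\F_2^u$. Fix a type that occurs in $\mathcal A$, let $h$ be its entropy, and let $\mathcal A_\nu$ be the set of members of $\mathcal A$ of this type.

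We first claim that $h>h_0$. Otherwise, by Markov's inequality, the vectors $v$ with $\nu(v)<2^{-h_0/\delta}$ account for at most $\delta N$ columns. The other vectors number at most $2^{h_0/\delta}<u$, so a nonzero linear form vanishes on all of them. The corresponding combination of rows is a nonzero word of $C^\perp$ of weight at most $\delta N$, a contradiction.

We next claim that $|\mathcal A_\nu|\le2^{(1-\delta/2)hN}$. Let $A$ be uniform in $\mathcal A_\nu$. It is determined by its columns outside any $\lfloor\delta N\rfloor$ cyclically consecutive positions. So $\log_2|\mathcal A_\nu|$ is at most the sum of the entropies of these columns. Average over the $N$ cyclic intervals, and use $\lfloor\delta N\rfloor\ge\delta N/2$. The laws of the $N$ columns have average $\nu$, so by concavity their entropies add up to at most $hN$. The claim follows.

A random wiring maps a fixed member of $\mathcal A_\nu$ to a uniform matrix of type $\nu$. There are at least $(N+1)^{-2^u}2^{hN}$ such matrices, and at most $(N+1)^{2^u}$ types \cite[Chap.~11]{CT}. The probability that some member of $\mathcal A_\nu$ becomes flat is thus at most
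$$(N+1)^{2^u}\,2^{(2\ell-\delta h/2)N}\le(N+1)^{2^u}2^{-N}.$$
Summing over the types completes the proof.
\end{preuve}

\begin{cor}\label{all}
Let $0<\delta<1$, $K>1$ and $0<\gamma<\delta\ln\frac K{K-1}$. There is a constant $b_0$ such that, for every binary linear code $C$ of length $bn$ with $b\ge b_0$ and dual distance $>\delta bn$,
$$\Adv_K(C^\pi)\le e^{-\gamma n}$$
for a proportion of the wirings that tends to $1$ as $n\to\infty$, uniformly in $b$ and $C$.
\end{cor}

\begin{preuve}
Take $\ell$ from Theorem \ref{noisy} with $\alpha=\delta$ and $\eps=\delta\ln\frac K{K-1}-\gamma$. Then take $b_0=u$ from Theorem \ref{wire}.
\end{preuve}

The wiring is chosen once and is public; the leakage may depend on it. There are long CIS codes of any relative distance $\delta<1/2$ with $H(\delta)<\frac12\ln2$, for instance $\delta=0.11$, and their duals are CIS \cite{CGKS}. By Corollary \ref{all}, leakage squeezing with a single mask and shares of constant size is therefore exponentially secure at any prescribed positive noise level.

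\subsection{An explicit family}

Let $0<R<1$. Let $\xi$ generate the multiplicative group of a field $\F_{2^m}$ with $2^m>\sigma n$, and put $\kappa=\lfloor(1-R)\sigma n\rfloor$. The folded Reed-Solomon code $\mathcal D$ consists of the words whose $i$th share, for $0\le i<n$, is
$$\big(f(\xi^{\sigma i}),f(\xi^{\sigma i+1}),\dots,f(\xi^{\sigma i+\sigma-1})\big),\qquad f\in\F_{2^m}[X],\quad\deg f<\kappa.$$
Identify $G=\F_{2^m}^{\,\sigma}$ with $\widehat G$ by the trace form, and let $C=\mathcal D^\perp$. This code has rate $R+o(1)$ and $d^\perp>Rn$. When $R=1/2$ and $n$ is even it is CIS, being an MDS code over $\F_{2^m}$.

\begin{prop}
Let $w=\lceil2\ell/R\rceil$ and $2w/R\le\sigma\le\kappa$. Then $\Lambda_\ell(C)\le2^{\ell w}$. In particular these codes form a secure family if $\sigma\to\infty$ with $n$, however slowly.
\end{prop}

\begin{preuve}
Guruswami and Kopparty \cite{GK} prove the following. If $U$ is an $\F_{2^m}$-subspace of $\mathcal D$ of dimension $w\le\sigma$, and $U_i$ is the subspace of $U$ that vanishes on share $i$, then
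$$\sum_i\dim U_i\le\frac{w(\kappa-1)}{\sigma-w+1}.$$
With our parameters the right side is less than $(1-R/2)wn$. If $U$ lay in the $\F_{2^m}$-span of $\mathcal D\cap\prod V_i$, where each $V_i$ has at most $\ell$ generators, we would have $\dim U_i\ge w-\ell\ge(1-R/2)w$ for all $i$. So that span has dimension less than $w$. Its words are then determined by fewer than $w$ suitably chosen shares, and a word of $\mathcal D\cap\prod V_i$ has at most $2^\ell$ possible values on each. The last claim follows from Theorem \ref{crit}.
\end{preuve}

\section{Conclusion and Open Problems}

The security of a long linear masking against noisy leakage from all shares is decided by two parameters of the dual code, its minimum distance and the size of its subspace subcodes. A random wiring makes the second parameter harmless. In this sense the dual distance, which \cite{CGKS} identified as the order of protection, also governs the resistance to arbitrary noisy local leakage.

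The results are asymptotic. The integer $\ell$ produced by the proof is very large, and so is the share size in Corollary \ref{all}. We obtain no useful bound for bytes. Can $\ell$ be taken proportional to $\log M$ in Theorem \ref{info}?

Lemma \ref{warning} uses the bounded exponent of $G$. We do not know whether Theorem \ref{main} has an analogue that is uniform over all finite abelian groups, with lists of characters in place of subgroups, nor whether it holds without the hypothesis on $d^\perp$.

Finally, we have treated the storage of a masked variable, and not a whole masked computation. We have also not settled the question of \cite{CGKS} whether, in every length, some optimal linear code of rate one-half is CIS.

\end{document}
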